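\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introtheorem}{Theorem}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ob}{\breve{\mathcal{O}}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\cF}{\mathcal{F}}
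\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Bp}{B_{p,\infty}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\Mant}{Mant}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Brauer classes of Jacquet--Langlands transfers]{Brauer classes of Jacquet--Langlands transfers and motivic nearby cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a nonarchimedean local field of residue characteristic $p$, and let $\pi$ be a discrete series representation of $\GL_n(K)$ with algebraic-valued central character, attached to a segment of length $k$. Let $E$ be its field of rationality, $\tau$ its normalized Langlands parameter, and $\rho_t$ its transfer to the inner form of invariant $t/n$. We prove that the Brauer classes of these representations satisfy $o_E(\rho_t)+t\,o_E(\tau)=t(n-k)[\Bp\otimes_\Q E]$ for every integer $t$, where $\Bp$ is the rational quaternion algebra ramified at $p$ and $\infty$. The supercuspidal case $k=1$ settles two conjectures of Xu, who had proved the identity for $t=1$ in depth zero and for one family of simple supercuspidal representations. The invariants above $p$ are computed by viewing nearby cycles as motives over $\F_p$.
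\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

How is the field over which a representation of an inner form of $\GL_n$ can be realized reflected in its Langlands parameter? For discrete series this question was raised by Prasad and Ramakrishnan \cite[\S6]{PR12}. The obstruction to realizing an irreducible representation $r$ over its field of rationality $E$ is a class $o_E(r)$ in $\Br(E)$. For a supercuspidal representation of $\GL_n$ over a $p$-adic field, with normalized parameter $\tau$ and transfer $\rho$ to the division algebra of invariant $1/n$, Xu \cite[Conjecture~1.4]{Xu26} conjectured that
\begin{equation}\label{eq:xu}
 o_E(\rho)+o_E(\tau)=(n-1)[\Bp\otimes_\Q E].
\end{equation}
We prove this conjecture. We also find and prove the corresponding identity for all discrete series, all inner forms and all nonarchimedean local fields.

\subsection{Fields of rationality and Brauer classes}\label{subsec:setting}

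Let $K$ be a nonarchimedean local field with residue field $\F_q$ of characteristic $p$. For $t\in\Z$, let $A_t$ be the central simple $K$-algebra of degree $n$ and invariant $t/n$, and put $G_t=A_t^\times$. Let $\pi$ be a discrete series (that is, irreducible and essentially square-integrable) complex representation of $G_0=\GL_n(K)$ whose central character $\omega$ takes algebraic values. We write $\rho_t$ for its Jacquet--Langlands transfer to $G_t$, so that $\rho_0=\pi$.

The Langlands parameter of $\pi$ has the form $\varphi_\pi=\varphi_0\otimes\mathrm{Sp}_k$, with $\varphi_0$ an irreducible representation of the Weil group $W_K$ and $k\mid n$. The representation $\pi$ is supercuspidal exactly when $k=1$. The \emph{normalized parameter} is the Weil--Deligne representation $\tau=\varphi_\pi\otimes|\cdot|^{-(n-1)/2}$. As a representation of $W_K$ it decomposes into irreducibles as
\[
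 \tau_1\oplus\dots\oplus\tau_k,\qquad \tau_j=\tau_1\otimes|\cdot|^{1-j}.
\]
The maps $\pi\mapsto\rho_t$ and $\pi\mapsto\tau$ commute with $\Aut(\C)$ (see \cite[\S\S2.1--2.2]{Dat07}). Hence $\pi$, $\rho_t$, $\tau$ and the $\tau_j$ have the same field of rationality $E$. It is a number field, because $\tau_1$ is the twist of a representation with finite image by an algebraic-valued unramified character.

The $E$-span of $\tau_1(W_K)$ is a central simple $E$-algebra, and $o_E(\tau)$ denotes its class. The same class is obtained from each $\tau_j$. The class $o_E(\rho_t)$ is defined similarly, through the Hecke algebra (\S\ref{subsec:classes}). Each class splits over an extension of $E$ in $\C$ exactly when the representation has a model there, and its index is the \emph{Schur index} of the representation. We write $[B]$ for the class of $\Bp\otimes_\Q E$.

\subsection{History}\label{subsec:history}

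Prasad and Ramakrishnan compared the signs of self-dual representations and of their parameters \cite[Theorem~A]{PR12}, which amounts to comparing the Brauer classes at the real places of $E$. Suzuki \cite[Theorem~4.0.5]{Su23} treated the finite places not above $p$, for supercuspidal representations with central character of finite order. His argument uses a multiplicity one in the $\ell$-adic cohomology of the Lubin--Tate tower. See \cite[\S1.2]{Xu26} for a discussion of its scope.

Xu \cite{Xu26} proved \eqref{eq:xu} in depth zero and for a family of simple supercuspidal representations, by computing with cyclic algebras, and used these cases to disprove a conjecture of Prasad and Ramakrishnan. Xu also conjectured a formula for the other division algebras \cite[Conjecture~6.3]{Xu26}, and suggested that a $p$-adic realization of the Lubin--Tate tower should account for the quaternion algebra \cite[\S6.1 and Appendix~B]{Xu26}. To our knowledge these are the strongest earlier results.

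\subsection{Results}\label{subsec:results}

\begin{introtheorem}\label{thm:main}
Let $K$ be a nonarchimedean local field of residue characteristic $p$, and let $\pi$ be a discrete series representation of $\GL_n(K)$ with algebraic-valued central character. With $k$, $E$, $\tau$ and $\rho_t$ as above, we have, for every $t\in\Z$,
\begin{equation}\label{eq:main}
 o_E(\rho_t)+t\,o_E(\tau)=t(n-k)[B]\qquad\text{in }\Br(E).
\end{equation}
\end{introtheorem}

For $K/\Q_p$ finite and $k=1$, the case $t=1$ is \cite[Conjecture~1.4]{Xu26}, and the case of $t$ prime to $n$ contains \cite[Conjecture~6.3]{Xu26}. In general, the theorem computes the Brauer class of any discrete series representation of any group $\GL_m(D)$, with algebraic-valued central character, from its parameter.

\begin{introcorollary}\label{cor:indices}
We have $o_E(\rho_t)=t\,o_E(\rho_1)$, and the Schur index of $\rho_t$ divides $n/\gcd(n,t)$. If $t$ is prime to $n$, the ratio of the Schur indices of $\rho_t$ and $\tau$ is $\frac12$, $1$ or $2$, and it is $1$ when $n-k$ is even.
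\end{introcorollary}

\begin{example}
The coefficient $n-1$ in \eqref{eq:xu} cannot be kept outside the supercuspidal case. For the Steinberg representation of $\GL_2(K)$, both $\rho_1$ and $\tau_1$ are trivial characters and $E=\Q$. The sum of the classes is $0$, in agreement with $n-k=0$, whereas $[B]\neq0$.
\end{example}

\subsection{Method}\label{subsec:method}

An irreducible representation that occurs once in a representation over $\Q_\ell$ has no Brauer obstruction above $\ell$. This is the principle behind Suzuki's argument, and it remains true for virtual representations. To use it at $p$, we attach to a formal scheme, such as a Lubin--Tate deformation space, a motive over $\F_p$ that computes its nearby cycles. Traces on a motive are rational numbers, independent of the realization, and over $\F_p$ the rigid realization has coefficients in $\Q_p$. So $p$ can be treated like any other prime, and the $p$-adic cohomology of the tower never has to be computed.

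Descending to $\F_p$ requires a rational $(m/2)$-th power of $p$ on a representation of weight $m$. When $m$ is odd we first tensor with $H^1$ of a supersingular elliptic curve, and this is where $\Bp$ enters. The resulting statement is Theorem~\ref{thm:formal}. Together with the theorem of Harris and Taylor it gives the case $t=1$. To pass from $t$ to $t+1$ we apply it to a Rapoport--Zink tower, and we obtain the required multiplicity $\pm1$ from the commutation of Hecke operators.

Several ideas here are borrowed. The role of supersingular elliptic curves goes back to Serre's example against a Weil cohomology over $\overline\F_p$ with coefficients in $\Q_p$. Motivic traces were used for independence of $\ell$ by Bondarko \cite[\S8.4]{Bon09}, and motives were used in the local Langlands correspondence by Scholze \cite{Sch25}. The covering by tubes in \S\ref{subsec:tubes} is Fargues' \cite{Far04}. Composing modifications to obtain cases of the Kottwitz conjecture is due to Imai \cite{Ima19}, and the deformation of induced representations in \S\ref{subsec:hecke} follows an idea of Hansen, Kaletha and Weinstein \cite{HKW22}.

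\subsection{Organization}

Section~\ref{sec:multiplicities} relates Brauer classes to multiplicities, and Section~\ref{sec:motives} proves the geometric theorem. Sections~\ref{sec:lt} and~\ref{sec:other} establish \eqref{eq:main} at the finite places when $K$ has characteristic zero, for $t=1$ and for general $t$ respectively. Section~\ref{sec:end} completes the proof. The proof of \eqref{eq:xu} does not use Section~\ref{sec:other}.

\section{Brauer classes and multiplicities}\label{sec:multiplicities}

This section fixes conventions and proves the algebraic lemma through which all the local invariants at finite places are obtained.

\subsection{Conventions}\label{subsec:classes}

An element $w\in W_K$ acts on $\overline\F_q$ as the $\nu(w)$-th power of $x\mapsto x^q$, and $|w|=q^{\nu(w)}$. The reciprocity map $a_K$ sends geometric Frobenius elements to uniformizers. These are the conventions of \cite{HT01} and of \cite{Xu26}. We write $Y(j)=Y\otimes|\cdot|^j$. We fix a prime $\ell\ne p$ and identify $\overline\Q_\ell$ with $\C$. For a number field $E\subset\C$ and $\beta,\beta'\in\Br(E)$, we write
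\[
 \beta\equiv\beta'
\]
if $\beta$ and $\beta'$ have the same invariant at every finite place of $E$.

Let $\rho$ be an irreducible smooth representation of $G_t$ whose field of rationality lies in $E$. Let $U$ be a compact open subgroup with $\rho^U\ne0$, and let $e_U$ be the projection onto $\rho^U$. The $E$-span of the operators $e_U\rho(g)e_U$ on $\rho^U$ is an algebra. Its elements have traces in $E$ and span $\End(\rho^U)$ over $\C$. By the nondegeneracy of the trace form it is an $E$-form of $\End(\rho^U)$, and $o_E(\rho)$ is its class. This class is independent of $U$, since the algebra for $U$ is a corner of the algebra for any smaller subgroup. We have $o_E(\rho^\vee)=-o_E(\rho)$.

By \cite{JPSS81}, a generic representation of $\GL_n(K)$ has a one-dimensional space of fixed vectors under a suitable open subgroup of $\GL_n(\OO_K)$. In particular $o_E(\pi)=0$.

\subsection{Representations of a given type}

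For an abstract group $\Gamma$, let $R(\Gamma)$ be the Grothendieck group of its finite-dimensional complex representations. Let $\langle\ ,\ \rangle$ be the pairing on $R(\Gamma)$ for which the irreducible representations are orthonormal. An element of $R(\Gamma)$ is determined by its character. Tensor products, and restriction and induction for subgroups of finite index, preserve semisimplicity in characteristic zero. So the pairing satisfies Frobenius reciprocity for subgroups of finite index, and $\langle V\otimes X,Y\rangle=\langle V,X^\vee\otimes Y\rangle$.

\begin{definition}
A finite-dimensional representation $Y$ of $\Gamma$ is \emph{of type} $\beta\in\Br(E)$ if there is a central simple $E$-algebra $A\subset\End_\C(Y)$ of class $\beta$ that contains the image of $\Gamma$ and satisfies $A\otimes_E\C=\End_\C(Y)$.
\end{definition}

We do not require $Y$ to be irreducible. Types are preserved by restriction and by twisting with rational-valued characters, and they add under tensor products. The representation $\tau_j$ is of type $o_E(\tau)$, and the representation of the normalizer of $U$ on $\rho^U$ is of type $o_E(\rho)$.

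\begin{lemma}\label{lem:multiplicity}
Let $Y$ be of type $\beta$, and let $r$ be a prime. Suppose that the character of $V\in R(\Gamma)$ takes values in $\Q$ and is also the character of a virtual representation $V'$ over $\Q_r$. Then $\langle V,Y\rangle\beta$ vanishes at every place $v$ of $E$ above $r$.
\end{lemma}

\begin{proof}
Identify $\C$ with an algebraic closure of $E_v$, compatibly with $E$. Then $V=V'\otimes\C$, because the characters agree. It suffices to show that the index of $A_v=A\otimes_EE_v$ divides $\langle X\otimes\C,Y\rangle$ for every semisimple representation $X$ of $\Gamma$ over $E_v$.

Let $d=\dim Y$, and let $P$ be the semisimplification of $A_v$ as an $(E_v[\Gamma],A_v)$-bimodule. It is semisimple as a representation of $\Gamma$, since its socle is a sub-bimodule, and $P\otimes\C$ has class $d[Y]$ in $R(\Gamma)$. Hence $\Hom_\Gamma(X,P)$ is a right $A_v$-module of dimension $d\,\langle X\otimes\C,Y\rangle$ over $E_v$. The dimension of any $A_v$-module is divisible by $d$ times the index of $A_v$.
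\end{proof}

\section{Motives and nearby cycles}\label{sec:motives}

We show that multiplicities in the $\ell$-adic cohomology of a formal scheme control Brauer classes at all finite places, those above $p$ included (Theorem~\ref{thm:formal}).

\subsection{Motives over finite fields}

For an excellent noetherian $\Z_p$-scheme $S$ of finite dimension, let $\DM(S)$ be the triangulated category of constructible \'etale motives with rational coefficients. We use the following facts.
\begin{enumerate}
\item[(M1)] These categories are stable under the six operations for morphisms of finite type, and the $\ell$-adic realization commutes with these operations \cite[Corollary~6.2.14 and \S7.2]{CD16}.
\item[(M2)] The category $\DM(\F_p)$ is Voevodsky's category of geometric motives. It is rigid, it is generated by the Tate twists of motives of smooth projective varieties, and its unit object has endomorphism ring $\Q$. For every prime $r$ it has an exact symmetric monoidal functor to the bounded derived category of finite-dimensional $\Q_r$-vector spaces. For $r\ne p$ this is the \'etale realization, and for $r=p$ it is the rigid realization \cite[Introduction and \S3.2]{CD12}.
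\item[(M3)] The Frobenius morphisms of varieties extend to an automorphism of the identity functor of $\DM(\F_p)$ \cite[\S2]{Kah24}. We normalize it to act as the geometric Frobenius on the cohomology of smooth projective varieties.
\end{enumerate}
For a motive $M$ over a finite field, $H(M)$ denotes the alternating sum of the cohomology groups of the geometric stalk of its $\ell$-adic realization. Let $F$ be the geometric Frobenius element of $\mathrm{Gal}(\overline\F_p/\F_p)$. Group actions on motives are understood in the triangulated category, with no continuity condition.

\begin{lemma}\label{lem:traces}
Let a group $\Delta$ act on $P\in\DM(\F_p)$. The character of $\Delta\times F^\Z$ on $H(P)$ takes values in $\Q$, and for every prime $r$ it is the character of a virtual representation over $\Q_r$.
\end{lemma}

\begin{proof}
The element $F$ and the automorphism in (M3) define two commuting automorphisms of the $\ell$-adic realization functor. They agree on the generators in (M2), so their quotient is unipotent on every object. Both commute with $\Delta$. The character is therefore unchanged if we let $F$ act on $P$ through (M3). Its values are then the categorical traces of automorphisms of $P$. These lie in $\Q$ and are preserved by each of the functors in (M2).
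\end{proof}

Next we allow semilinear actions. Let $\Gamma$ be a group with a homomorphism $\deg\colon\Gamma\to\Z$ and a central element $\phi$ of degree $-N$, where $N$ is a positive multiple of $4$. Put $Q=p^N$, and let $\gamma\in\Gamma$ act on $\overline\F_p$ by $F^{-\deg\gamma}$. Suppose that $\overline\Gamma=\Gamma/\phi^\Z$ acts on $M\in\DM(\F_Q)$, compatibly with its action on $\F_Q$. Then $\Gamma$ acts on $M\otimes_{\F_Q}\overline\F_p$ through both factors, so $H(M)\in R(\Gamma)$. The element $\phi$ acts as the geometric Frobenius of $\F_Q$.

\begin{proposition}\label{prop:motive}
Let $Y$ be a representation of $\Gamma$ of type $\beta$ on which $\phi$ acts by the scalar $Q^{m/2}$, with $m\in\Z$. Then $\langle H(M),Y\rangle\,(\beta+m[B])\equiv0$.
\end{proposition}

\begin{proof}
Suppose first that $m$ is even. Let $P\in\DM(\F_p)$ be the direct image of $M$, on which $\overline\Gamma$ acts linearly. The map $\gamma\mapsto(\bar\gamma,F^{-\deg\gamma})$ embeds $\Gamma$ in $\widetilde\Gamma=\overline\Gamma\times F^\Z$. Its image is the stabilizer of the standard factor of $\F_Q\otimes_{\F_p}\overline\F_p$, and the factors are permuted transitively. Hence
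\[
 H(P)=\Ind_\Gamma^{\widetilde\Gamma}H(M).
\]
The group $\widetilde\Gamma$ is obtained from $\Gamma$ by adjoining a central element $F$ with $F^N=\phi$. So $Y$ extends to a representation $\widetilde Y$ of $\widetilde\Gamma$ on which $F$ acts by $p^{m/2}$. This number is rational, so $\widetilde Y$ is again of type $\beta$. By Frobenius reciprocity, $\langle H(P),\widetilde Y\rangle=\langle H(M),Y\rangle$. Lemmas~\ref{lem:multiplicity} and~\ref{lem:traces} now give the assertion.

Suppose that $m$ is odd. Choose an elliptic curve $C$ over $\F_p$ whose Frobenius endomorphism $\Pi$ has trace zero, so that $\Pi^2=-p$. It is supersingular, and its endomorphism algebra over $\F_Q$ is $\Bp$, which is isomorphic to its opposite. So $\Bp$ acts on the motive $h^1(C_{\F_Q})$, and the semilinear Galois action on this motive normalizes $\Bp$. Thus $\Gamma'=\Bp^\times\rtimes\Gamma$ acts, through $\Gamma'/\phi^\Z$, on $M'=M\otimes h^1(C_{\F_Q})$, and $\phi$ is central in $\Gamma'$.

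On $V=H^1(C_{\overline\F_p},\overline\Q_\ell)$, an element $\gamma\in\Gamma$ acts as $\Pi^{-\deg\gamma}\in\Bp^\times$. Hence $V$ is a representation of $\Gamma'$ of type $[B]$, on which $\phi$ acts by $\Pi^N=Q^{1/2}$. So $Y\otimes V$ is of type $\beta+[B]$, and $\phi$ acts on it by $Q^{(m+1)/2}$. Since $V$ is irreducible under $\Bp^\times$, tensoring with $V$ takes distinct irreducible representations of $\Gamma$ to distinct irreducible representations of $\Gamma'$. Therefore
\[
 \langle H(M'),Y\otimes V\rangle=\pm\langle H(M),Y\rangle,
\]
and the even case, applied to $M'$, finishes the proof.
\end{proof}

\subsection{Formal schemes}\label{subsec:formal}

From here until the end of Section~\ref{sec:other}, $K$ is a finite extension of $\Q_p$. Let $K_N$ be its unramified extension of degree $N$, and let $\Ob$ be the ring of integers of the completed maximal unramified extension. A formal scheme over $\Ob$ is \emph{locally algebraizable} if, Zariski locally, it is the completion of an $\Ob$-scheme of finite type along a closed subscheme of the special fibre.

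Let $\fX$ be a quasi-compact, separated and locally algebraizable formal scheme over $\Ob$. Let $\Gamma_0$ be a group with a homomorphism $\nu\colon\Gamma_0\to\Z$. Suppose that $\Gamma_0$ acts on $\fX$, and that $\gamma$ induces on $\Ob$ the $\nu(\gamma)$-th power of the arithmetic Frobenius. We make two assumptions.
\begin{enumerate}
\item[(a)] The group $\Gamma_0$ permutes the members of a finite affine open cover of $\fX$.
\item[(b)] For some $N_0$, the formal scheme $\fX$ has a model over $\OO_{K_{N_0}}$, formally of finite type, whose geometric Frobenius is the action of a central element $\phi_0\in\Gamma_0$. In particular $\nu(\phi_0)=-N_0$.
\end{enumerate}
The group
\[
 \Gamma=\{(\gamma,w)\in\Gamma_0\times W_K:\nu(\gamma)=\nu(w)\}
\]
acts on the geometric generic fibre of $\fX$. The $\overline\Q_\ell$-cohomology of this fibre is the cohomology of $\fX_{\mathrm{red}}$ with coefficients in the nearby cycles, and it is finite-dimensional \cite{Ber96}. Let $H(\fX)\in R(\Gamma)$ be its alternating sum.

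Let $L\supseteq K_{N_0}$ be a finite Galois extension of $K$ with residue field $\F_Q$, where $Q=q^N$. Let $I_L\subset\Gamma$ be its inertia group and $\Phi_L$ a geometric Frobenius element of $L$. Then $\phi_L=(\phi_0^{N/N_0},\Phi_L)$ is central in $\Gamma/I_L$. We say that a representation $Y$ of $\Gamma$ has \emph{weight} $m\in\Z$ if, for some such $L$, the group $I_L$ acts trivially on $Y$ and $\phi_L$ acts by $Q^{m/2}$. The same then holds for all larger $L$.

\begin{theorem}\label{thm:formal}
If $Y$ is of type $\beta$ and has weight $m$, then $\langle H(\fX),Y\rangle\,(\beta+m[B])\equiv0$.
\end{theorem}

The point of the proof is that an affine formal scheme gives an excellent scheme on which the whole group acts, even when the action does not come from any scheme of finite type.

\begin{proof}
The alternating \v{C}ech complex of the cover in (a) writes $H(\fX)$ as a signed sum of representations induced from subgroups of finite index. Each inducing representation is the cohomology of an affine intersection, twisted by a sign character. The stabilizer of the intersection contains a power of $\phi_0$. By Frobenius reciprocity we may therefore assume that $\fX$ is affine, with model $\Spf R_0$.

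Choose $L$ so that it exhibits the weight of $Y$, so that $4$ divides $[\F_Q:\F_p]$, and so that $I_L$ acts unipotently on the cohomology. The last condition can be met by Grothendieck's monodromy theorem. Put $R=R_0\otimes_{\OO_{K_{N_0}}}\OO_L$. This ring is formally of finite type over $\Z_p$, hence excellent. The group $\Gamma/I_L$ acts on $R\mathbin{\widehat\otimes}_{W(\F_Q)}W(\overline\F_p)$, and $R$ is the ring of invariants of the central element $\phi_L$. So the quotient of $\Gamma/I_L$ by $\phi_L^\Z$ acts on $R$. Let $Z=(\Spf R)_{\mathrm{red}}$, and consider the morphisms
\[
 \Spec R[1/p]\xrightarrow{\ j\ }\Spec R\xleftarrow{\ i\ }Z\xrightarrow{\ g\ }\Spec\F_Q .
\]
They are equivariant and of finite type. By (M1), $M=g_*i^*j_*\Q$ is an object of $\DM(\F_Q)$, with an action as in Proposition~\ref{prop:motive}. Its realization is
\[
 R\Gamma(Z_{\overline\F_p},i^*Rj_*\Q_\ell)=R\Gamma\bigl(I_L,R\Gamma(Z_{\overline\F_p},i^*R\Psi\Q_\ell)\bigr),
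\]
where $R\Psi$ denotes the nearby cycles of the scheme $\Spec R$.

There is a natural, hence equivariant, map from $i^*R\Psi\Q_\ell$ to the nearby cycles of $\fX$. We check locally on $Z_{\overline\F_p}$ that it is an isomorphism. Nearby cycles of schemes commute with regular base change (see \cite[Expos\'e~XIV, \S2.5]{ILO14}). Completions of excellent rings are regular morphisms, and so is the unramified base change above. So we may replace $\Spec R$ by a local algebraization of $\fX$. The assertion is then Berkovich's comparison theorem \cite[Theorem~3.1]{Ber96}.

For a unipotent representation $V$ of $I_L$, the groups $H^0(I_L,V)$ and $H^1(I_L,V)$ are the kernel and cokernel of the monodromy operator $V\to V(-1)$, and the higher groups vanish. Hence $H(M)=H(\fX)-H(\fX)(-1)$ in $R(\Gamma/I_L)$. Since $\langle H(\fX),Y(a)\rangle=0$ for large $a$, we obtain the finite sum
\[
 \langle H(\fX),Y\rangle=\sum_{a\ge0}\langle H(M),Y(a)\rangle .
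\]
Each $Y(a)$ is of type $\beta$ and has weight $m-2a$. So Proposition~\ref{prop:motive} applies to every term.
\end{proof}

\section{The division algebra of invariant \texorpdfstring{$1/n$}{1/n}}\label{sec:lt}

We apply Theorem~\ref{thm:formal} to a single Lubin--Tate deformation space. No quotient by a central subgroup is taken, so the central character may have infinite order.

Let $\varpi$ be a uniformizer of $K$. Let $\Sigma$ be the one-dimensional formal $\OO_K$-module over $\F_q$ with $[\varpi](X)=X^{q^n}$. Its endomorphism algebra is $A_1$, and all its endomorphisms are defined over $\F_{q^n}$. Let $\fX_h$ be the deformation space of $\Sigma$ over $\Ob$ with Drinfeld level $\varpi^h$. It is affine, and it is the completion of a Shimura variety at a point \cite[Lemma~III.4.1]{HT01}.

The group $\GL_n(\OO_K)\times G_1$ acts on $\fX_h$ as in \S\ref{subsec:formal}, with $\nu(g,d)=v_K(\Nrd d)$ \cite[\S II.2]{HT01}. The $q^n$-Frobenius endomorphism of $\Sigma$ is $\varpi$. So $\phi_0=(1,\varpi^{-1})$ acts as the geometric Frobenius of the deformation space over $\OO_{K_n}$. Thus (a) and (b) hold, with $N_0=n$.

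For an irreducible representation $\rho$ of $G_1$, Harris and Taylor define the virtual representation
\[
 \Psi(\rho)=\varinjlim_h\Hom_{\OO_{A_1}^\times}\bigl(\rho,H(\fX_h)\bigr)
\]
of $\GL_n(K)\times W_K$. An element $(g,w)$ with $g\in\GL_n(\OO_K)$ acts by $f\mapsto(g,d,w)\circ f\circ\rho(d)^{-1}$, for any $d$ with $v_K(\Nrd d)=\nu(w)$. We need the following part of their computation.

\begin{theorem}[{\cite[Theorems~VII.1.3 and~VII.1.5]{HT01}}]\label{thm:ht}
Write $\Psi(\rho_1)=\sum_\xi X_\xi\boxtimes\xi$, where $\xi$ runs over the irreducible representations of $W_K$. Then $X_{\tau_k}=(-1)^{n-1}[\pi^\vee]$.
\end{theorem}

For supercuspidal $\pi$ their formula reads $\Psi(\rho_1)=(-1)^{n-1}[\pi^\vee\boxtimes\tau]$. In general it is a sum of $k$ terms, one for each $\tau_j$. See \cite{Dat07} for the individual cohomology groups.

\begin{lemma}\label{lem:weight}
Let $L/K$ be a finite Galois extension with residue field $\F_Q$, where $Q=q^N$ and $n\mid N$. Suppose that $I_L$ acts trivially on $\tau_1$, and let $z\in K^\times$ have valuation $N/n$. Then $\omega(z)^{-1}\tau_k(\Phi_L)$ is the product of $Q^{(n+k-2)/2}$ and a root of unity.
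\end{lemma}

\begin{proof}
The element $\Phi_L$ is central in $W_K/I_L$. So it acts on $\tau_k$ by a scalar $\lambda$, and on $\tau_j$ by $\lambda Q^{j-k}$. From $\det\tau=(\omega\circ a_K)\,|\cdot|^{-n(n-1)/2}$ we get
\[
 \lambda^nQ^{-n(k-1)/2}=\omega(a_K(\Phi_L))\,Q^{n(n-1)/2}.
\]
The elements $a_K(\Phi_L)$ and $z^n$ have the same valuation, and $\omega$ has finite order on units.
\end{proof}

\begin{proposition}\label{prop:one}
We have $o_E(\rho_1)+o_E(\tau)\equiv(n-k)[B]$.
\end{proposition}

\begin{proof}
Choose an open subgroup $U\subset\GL_n(\OO_K)$ with $\dim(\pi^\vee)^U=1$, and choose $h$ so that $U$ contains the principal congruence subgroup of level $\varpi^h$. Apply \S\ref{subsec:formal} to $\fX_h$ and $\Gamma_0=U\times G_1$. Let $Y$ be the restriction to $\Gamma$ of $1\boxtimes\rho_1\boxtimes\tau_k$. It is of type $o_E(\rho_1)+o_E(\tau)$. By Lemma~\ref{lem:weight} it has weight $n+k-2$, since the root of unity disappears when $L$ is enlarged. By Theorem~\ref{thm:ht},
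\[
 \langle H(\fX_h),Y\rangle=\langle\Psi(\rho_1)^U,\tau_k\rangle=(-1)^{n-1}.
\]
Now apply Theorem~\ref{thm:formal} and use $2[B]=0$.
\end{proof}

\section{Algebras of other invariants}\label{sec:other}

We now compare $\rho_t$ with $\rho_{t+1}$. We first find a multiplicity $\pm1$ in the cohomology of a suitable tower (Proposition~\ref{prop:constant}). We then express it as a sum of multiplicities to which Theorem~\ref{thm:formal} applies.

\subsection{The towers}

Let $\cE_t$ be the semistable bundle of rank $n$ and degree $t$ on the Fargues--Fontaine curve, so that $\Aut(\cE_t)=G_t$. Let $(\cM_{t,U})_{U\subset G_t}$ be the basic local Shimura variety for $G_t$ and the cocharacter $(1,0,\dots,0)$. At infinite level it classifies the injections $\cE_t\to\cE_{t+1}$ whose cokernel has length one and is supported at the untilt. It is smooth of dimension $n-1$, and it has an action of $G_t\times G_{t+1}$ and a Weil descent datum. It is a Rapoport--Zink tower of EL type \cite[\S24.3]{SW20}, and for $t=0$ it is the Lubin--Tate tower.

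For a representation $\rho$ of $G_{t+1}$ of finite length, put
\[
 \Mant_t(\rho)=\sum_{i,j}(-1)^{i+j}\varinjlim_U\Ext^j_{G_{t+1}}\bigl(H^i_c(\cM_{t,U})(n-1),\rho\bigr),
\]
where the cohomology is that of the geometric fibre. This is a virtual representation of $G_t\times W_K$ of finite length \cite[Corollary~I.7.3]{FS21}. By Poincar\'e duality, $\Mant_0(\rho)=\Psi(\rho^\vee)$.

The Grothendieck group of representations of $G_t$ of finite length is the direct sum of the span of the discrete series and the span of the properly parabolically induced representations. Let $c_t$ be the linear form on it that gives the coefficient of $\rho_t$. Write $\Mant_t(\rho_{t+1})=\sum_\xi X_\xi\boxtimes\xi$, and put
\[
 e_t=\sum_\xi c_t(X_\xi)\,\xi\in R(W_K).
\]
Hansen, Kaletha and Weinstein prove that, as a representation of $G_t$, the class $\Mant_t(\rho_{t+1})$ equals $\pm n\rho_t$ up to a class whose character vanishes on the regular elliptic elements \cite[Theorem~1.0.2]{HKW22}. (The refined local Langlands correspondence that they assume is known for inner forms of $\GL_n$.) The form $c_t$ vanishes on such classes, by the orthogonality relations for elliptic characters. Hence
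\begin{equation}\label{eq:dimension}
 \dim e_t=\pm n .
\end{equation}

\subsection{Commutation of Hecke operators}\label{subsec:hecke}

\begin{proposition}\label{prop:constant}
For every $t$ we have $e_t=\pm e_0$.
\end{proposition}

We use the category $D_{\mathrm{lis}}(\mathrm{Bun}_n,\overline\Q_\ell)$ of Fargues and Scholze, through the following facts.
\begin{enumerate}
\item[(F1)] It is glued from the derived categories of smooth representations of the groups $J_b$ attached to the points $b$ of $\mathrm{Bun}_n$, with stalk functors $i_b^*$ and extensions by zero $i_{b!}$. Its compact objects form the thick subcategory generated by the objects that corepresent the functors $\cF\mapsto(i_b^*\cF)^U$, for $U\subset J_b$ open and pro-$p$. An object is compact and universally locally acyclic exactly when its stalks have cohomology of finite total length. We call such objects \emph{finite} \cite[Theorem~I.5.1 and \S VII.7]{FS21}.
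\item[(F2)] Let $T$ be the minuscule Hecke operator that lowers the degree by one. It preserves finite objects, and it has a left adjoint $T^\vee$ that preserves compact objects. The group $W_K$ acts on the functor $T$. By fusion, $T\circ T$ has an automorphism that interchanges its two actions of $W_K$ \cite[\S IX.2]{FS21}.
\item[(F3)] Let $\sigma$ be a representation of $J_b$ parabolically induced from an irreducible representation $\delta_1\boxtimes\dots\boxtimes\delta_s$ of a Levi subgroup, each factor of which is an inner form of a general linear group. Then every irreducible constituent of every stalk of $Ti_{b!}\sigma$ at a semistable point has semisimple parameter $\varphi_{\delta_1}^{\mathrm{ss}}\oplus\dots\oplus\varphi_{\delta_s}^{\mathrm{ss}}$, where each summand is twisted by a power of $|\cdot|^{1/2}$ that depends only on $b$ and the Levi subgroup. There is no twist if $s=1$. This combines the commutation of excursion and Hecke operators with \cite[Theorems~I.9.6 and~IX.7.2]{FS21} and \cite[Theorem~1.0.3]{HKW22}.
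\end{enumerate}
Write $i_t$ for the inclusion of the open point $\cE_t$. The class of $i_t^*Ti_{t+1,!}\rho^\vee$ is the contragredient of $\Mant_t(\rho)$, up to a sign and a twist by a power of $|\cdot|^{1/2}$ that are independent of $t$ (\cite[\S IX.3]{FS21} and \cite[\S6.4]{HKW22}). After replacing $\pi$ by $\pi^\vee$, we may therefore prove the proposition with $e_t$ defined by $i_t^*Ti_{t+1,!}\rho_{t+1}$. We do so in the following proof.

\begin{proof}[Proof of Proposition~\ref{prop:constant}]
Let $\mathcal K$ be the complexified Grothendieck group of finite objects, and extend $c_t$ to $\mathcal K$ through the stalk at $\cE_t$.

\emph{Step 1. Commuting operators.} A finite object $\cF$ has a finite-dimensional endomorphism algebra. So an endomorphism $u$ decomposes it into generalized eigenspaces $\cF_\lambda$, and we put $[\cF,u]=\sum_\lambda\lambda[\cF_\lambda]\in\mathcal K$. For $w\in W_K$, the class $[T\cF,w]$ is additive in exact triangles, since $w$ is an automorphism of the exact functor $T$. It thus defines a linear operator $T_w$ on $\mathcal K$.

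On $T\cF_\lambda$ the endomorphism $T(u)-\lambda$ is nilpotent and commutes with $w$. Hence $T_w[\cF,u]=[T\cF,w\circ T(u)]$. In particular $T_wT_{w'}[\cF]=[TT\cF,(w,w')]$, and (F2) gives
\begin{equation}\label{eq:commute}
 T_wT_{w'}=T_{w'}T_w .
\end{equation}

\emph{Step 2. The operators preserve the coefficients.} Let $e_t(w)$ be the trace of $w$ on $e_t$. We claim that
\begin{equation}\label{eq:eigen}
 c_t\circ T_w=e_t(w)\,c_{t+1}.
\end{equation}
The space $\mathcal K$ is spanned by the classes of the objects $i_{b!}\sigma$ in (F3) for which all the $\delta_i$ are discrete series. We may assume that $b$ has degree $t+1$, since otherwise both sides vanish. Note that $c_t$ vanishes on every irreducible representation whose semisimple parameter differs from $\varphi_\pi^{\mathrm{ss}}$.

Suppose that $s=1$. Then $b=\cE_{t+1}$ and $\sigma$ is a discrete series representation. If $\sigma=\rho_{t+1}$, then \eqref{eq:eigen} holds by the definition of $e_t$. Otherwise the semisimple parameter of $\sigma$ differs from $\varphi_\pi^{\mathrm{ss}}$, and both sides vanish by (F3).

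Suppose that $s\ge2$. The right side vanishes, and we show that the left side does too by deforming $\sigma$. Let $\tilde c_t$ be the sum of the coefficients of all the distinct unramified twists of $\rho_t$. By the trace Paley--Wiener theorem \cite{BDK86}, $\tilde c_t$ is the trace of an element $f$ of the Hecke algebra of $G_t$, of some pro-$p$ level $U$.

Let $\Lambda$ be the ring of regular functions on the torus of unramified characters $\chi$ of the Levi subgroup. Let $\sigma_\Lambda$ be the family of the representations $\sigma_\chi$ induced from the twists by $\chi$. If $\mathcal P$ corepresents $(i_t^*-)^U$, then
\[
 (i_t^*Ti_{b!}\sigma_\Lambda)^U=\RHom(T^\vee\mathcal P,i_{b!}\sigma_\Lambda).
\]
The object $T^\vee\mathcal P$ is compact, and the invariants of $\sigma_\Lambda$ under any open pro-$p$ subgroup form a finitely generated projective $\Lambda$-module. By (F1), the right side is therefore a perfect complex over $\Lambda$, compatible with specialization. Taking the trace of $f$ times $w$ shows that
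\[
 \chi\longmapsto\tilde c_t\bigl(T_w[i_{b!}\sigma_\chi]\bigr)
\]
is a regular function.

The summands of the parameter in (F3) can be twisted independently, and $s\geq2$. So for a Zariski dense set of $\chi$ this parameter is not an unramified twist of $\varphi_\pi^{\mathrm{ss}}$. The function vanishes at such $\chi$, hence everywhere. Finally, if the parameter of $i_{b!}\sigma$ is $\varphi_\pi^{\mathrm{ss}}$, then $c_t$ and $\tilde c_t$ agree on $T_w[i_{b!}\sigma]$, and otherwise $c_t$ vanishes on this class. This proves \eqref{eq:eigen}.

\emph{Step 3. Conclusion.} Apply $c_{t-1}$ to \eqref{eq:commute}, evaluated on $[i_{t+1,!}\rho_{t+1}]$ with $w'=1$. By \eqref{eq:eigen},
\[
 e_{t-1}(w)\,e_t(1)=e_{t-1}(1)\,e_t(w).
\]
By \eqref{eq:dimension} we get $e_t=\pm e_{t-1}$.
\end{proof}

\subsection{Covering by tubes}\label{subsec:tubes}

Let $\fA$ be a hereditary order in $A_t$, let $\fK\subset G_t$ be its normalizer, and let $U\subset\fA^\times$ be an open subgroup that is normal in $\fK$. The lattice chain of $\fA$ defines a Rapoport--Zink formal scheme $\mathfrak M$ over $\Ob$ with generic fibre $\cM_{t,\fA^\times}$ \cite[Chapter~3]{RZ96}. Let $\fX$ be its normalization in $\cM_{t,U}$, which is finite over $\mathfrak M$. The group $\fK\times G_{t+1}\times\Z$ acts on $\mathfrak M$ and on $\fX$. Here $\fK/\fA^\times$ shifts the chain, and $\Z=W_K/I_K$ acts through the Weil descent datum. The next lemma collects standard properties.

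\begin{lemma}\label{lem:rz}
\begin{enumerate}
\item[(i)] The irreducible components of $\fX_{\mathrm{red}}$ are projective and form finitely many $G_{t+1}$-orbits, with compact open stabilizers. Each irreducible component of $\mathfrak M_{\mathrm{red}}$ is fixed pointwise by an open subgroup of $G_{t+1}$.
\item[(ii)] There are a multiple $N_0$ of $n$ and an element $z\in K^\times$ of valuation $N_0/n$ such that $\phi_0=(1,z^{-1},-N_0)$ is the geometric Frobenius of a model of $\fX$ over $\OO_{K_{N_0}}$.
\item[(iii)] The formal scheme $\fX$ is locally algebraizable.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $\fX\to\mathfrak M$ is finite, it suffices to treat $\mathfrak M$. See \cite[Proposition~2.32]{RZ96} for projectivity, \cite{HV20} for the finiteness of the set of orbits, and \cite[\S\S2.3--2.4]{Far04} for the continuity of the action and the stabilizers.

(ii) The framing $p$-divisible group is isoclinic of slope $1/(n[K:\Q_p])$. For $N_0$ sufficiently divisible, it can be chosen over $\F_{q^{N_0}}$ with Frobenius endomorphism a power $z$ of $p$, and then $z$ has valuation $N_0/n$ in $K$. The moduli problem and its level covers are then defined over $\OO_{K_{N_0}}$. The resulting descent datum differs from the Weil descent datum by $z$ (see \cite[Theorem~3.49]{RZ96}).

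(iii) Choose a PEL datum of unitary type that induces our EL datum, as in \cite[Chapter~6]{RZ96} or \cite[\S I.7]{HT01}. Its totally real field has completion $K$ at $p$, the prime $p$ splits in an imaginary quadratic subfield of its CM field, and the signature is $(1,n-1)$ at one real place and $(0,n)$ at the others. Let $\cS$ be the associated moduli scheme over $\Ob$, for the chain of $\fA$ and a small level away from $p$. It is of finite type.

A CM point whose torus is elliptic at $p$ has basic reduction. Modifying this reduction by quasi-isogenies gives the uniformization morphism $\mathfrak M\to\cS$. It is formally \'etale by the Serre--Tate theorem, and $\cM_{t,U}$ is pulled back from a finite \'etale cover of the generic fibre of $\cS$. Since $p$ splits, the $p$-divisible groups have the form $X\times X^\vee$ with $X$ of EL type, and these assertions also hold for $p=2$.

The morphism $\mathfrak M_{\mathrm{red}}\to\cS$ is unramified. So, Zariski locally on its source, it is a closed immersion into a scheme $\cS'$ that is \'etale over $\cS$. By formal \'etaleness, $\mathfrak M$ is locally the completion of $\cS'$ along this closed subscheme. Normalization commutes with completion for excellent schemes, so $\fX$ is locally algebraizable as well.
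\end{proof}

\begin{proposition}\label{prop:step}
For every $t\in\Z$ we have $o_E(\rho_{t+1})-o_E(\rho_t)+o_E(\tau)\equiv(n-k)[B]$.
\end{proposition}

\begin{proof}
Let $\xi$ be the constituent of index $k$ of the normalized parameter of $\pi^\vee$. That parameter is $\tau^\vee\otimes|\cdot|^{1-n}$, so $\xi$ is of type $-o_E(\tau)$. Since $\Mant_0(\rho_1)=\Psi(\rho_1^\vee)$, Theorem~\ref{thm:ht} for $\pi^\vee$ gives $\langle e_0,\xi\rangle=\pm1$. By Proposition~\ref{prop:constant},
\begin{equation}\label{eq:unit}
 \langle e_t,\xi\rangle=\pm1 .
\end{equation}

We first rewrite $c_t$ with the resolution of Schneider and Stuhler \cite[Theorem~II.3.1 and \S III.4]{SS97}. The facets of the building of $G_t$ correspond to the hereditary orders $\fA$. For each facet they define a subgroup $U=U_\fA$ as above, which we take small enough that $\rho_t^U\neq0$. Put $\lambda_\fA=\rho_t^U\otimes\varepsilon_\fA$, where $\varepsilon_\fA$ is the orientation character of $\fK=\fK_\fA$. This representation of $\fK$ is of type $o_E(\rho_t)$. On representations $\sigma$ with central character $\omega$, the form $c_t$ is the Euler--Poincar\'e pairing with $\rho_t$, that is,
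\[
 c_t(\sigma)=\sum_\fA\pm\dim\Hom_\fK(\lambda_\fA,\sigma^U).
\]
The sum runs over the conjugacy classes of hereditary orders, and the sign is the parity of the dimension of the facet. The centre of $G_t$ acts on $\Mant_t(\rho_{t+1})$ through $\omega$. Hence
\begin{equation}\label{eq:facets}
 \langle e_t,\xi\rangle=\sum_\fA\pm\bigl\langle\Mant_t(\rho_{t+1})^U,\lambda_\fA\boxtimes\xi\bigr\rangle_{\fK\times W_K}.
\end{equation}

Fix $\fA$, and let $\fX$ be as above. Consider the nonempty finite sets $\alpha$ of irreducible components of $\fX_{\mathrm{red}}$ whose intersection is nonempty. They form finitely many $G_{t+1}$-orbits. Let $\fX_\alpha$ be the completion of $\fX$ along the intersection. Let $J_\alpha$ and $\Gamma_\alpha$ be the stabilizers of $\alpha$ in $G_{t+1}$ and in $\fK\times G_{t+1}\times W_K$, and let $\sgn_\alpha$ be the sign of the action of $\Gamma_\alpha$ on $\alpha$. The image $\Gamma'_\alpha=\Gamma_\alpha/J_\alpha$ of $\Gamma_\alpha$ in $\fK\times W_K$ has finite index.

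The tubes of the irreducible components form a locally finite open cover of $\cM_{t,U}$, whose intersections are the generic fibres of the $\fX_\alpha$. The terms of the \v{C}ech spectral sequence for compactly supported cohomology are compactly induced from finite-dimensional smooth representations of the compact open subgroups $J_\alpha$ (see \cite[\S\S4.2--4.4]{Far04}). These terms are projective. Applying $\Hom_{G_{t+1}}(-,\rho_{t+1})$ and Poincar\'e duality on each tube, we get
\[
 \Mant_t(\rho_{t+1})^U=\sum_\alpha\pm\Ind_{\Gamma'_\alpha}^{\fK\times W_K}\bigl(H(\fX_\alpha)\otimes\sgn_\alpha\otimes\rho_{t+1}\bigr)^{J_\alpha},
\]
where $\alpha$ runs over the orbits of $\fK\times G_{t+1}\times W_K$.

Let $J'_\alpha$ be an open subgroup of $J_\alpha$ that is normal in $\Gamma_\alpha$, acts trivially on $\alpha$ and on the cohomology of $\fX_\alpha$, and has nonzero fixed vectors in $\rho_{t+1}$. Put
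\[
 Y_\alpha=\bigl(\lambda_\fA\boxtimes(\rho_{t+1}^\vee)^{J'_\alpha}\boxtimes\xi\bigr)\big|_{\Gamma_\alpha}\otimes\sgn_\alpha .
\]
By Frobenius reciprocity, \eqref{eq:unit} and \eqref{eq:facets} become
\begin{equation}\label{eq:tubes}
 \pm1=\sum_\fA\sum_\alpha\pm\langle H(\fX_\alpha),Y_\alpha\rangle_{\Gamma_\alpha}.
\end{equation}

We check that Theorem~\ref{thm:formal} applies to each term, with $\Gamma_0$ the stabilizer of $\alpha$ in $\fK\times G_{t+1}\times\Z$. The formal scheme $\fX_\alpha$ is quasi-compact, separated and locally algebraizable. A power of $\phi_0$ fixes each member of $\alpha$, which gives (b).

For (a), consider the subgroup of $\Gamma_0$ generated by this power of $\phi_0$, by $U$, by a small open subgroup of $J_\alpha$, and by the element $(\varpi,\varpi,0)$, which acts trivially. It has finite index, because the quotient of $\Gamma_0$ by the compact group $\Gamma_0\cap(\fA^\times\times G_{t+1}\times0)$ embeds in $\Z^2$. By Lemma~\ref{lem:rz}(i) and~(ii), every affine open subset of the image of $\fX_\alpha$ in $\mathfrak M_{\mathrm{red}}$ therefore has a finite orbit. The preimages of the translates of a finite affine cover give (a).

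Every $Y_\alpha$ is of type $o_E(\rho_t)-o_E(\rho_{t+1})-o_E(\tau)$. By Lemma~\ref{lem:rz}(ii), and Lemma~\ref{lem:weight} for $\pi^\vee$, it has weight $n+k-2$. So by Theorem~\ref{thm:formal}, every term of \eqref{eq:tubes} kills the class
\[
 o_E(\rho_t)-o_E(\rho_{t+1})-o_E(\tau)+(n-k)[B]
\]
at all finite places. Hence so does their sum $\pm1$.
\end{proof}

\section{Real places and fields of positive characteristic}\label{sec:end}

It remains to combine the preceding results with the theorem of Prasad and Ramakrishnan, and then to remove the assumption on the characteristic.

\begin{proof}[Proof of Theorem~\ref{thm:main} in characteristic zero]
Since $o_E(\rho_0)=0$, Proposition~\ref{prop:step} gives \eqref{eq:main} at all finite places of $E$, by induction on $|t|$. For $t=1$ Proposition~\ref{prop:one} suffices. By the theorem of Albert, Brauer, Hasse and Noether, only the real places remain.

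After conjugating $\pi$ by an automorphism of $\C$, we may assume that the real place is an inclusion $E\subset\R$. Twisting by a positive unramified character does not change the classes in $\Br(\R)$, so we may also assume that $\pi$ is unitary. Then $\pi\cong\bar\pi\cong\pi^\vee$. For a self-dual irreducible representation $r$, put $\epsilon(r)=1$ if $r$ is orthogonal and $\epsilon(r)=-1$ if it is symplectic. A unitary self-dual $r$ has trivial class over $\R$ exactly when $\epsilon(r)=1$. Since $\tau_1$ is a positive twist of $\varphi_0$, we must show that
\begin{equation}\label{eq:sign}
 \epsilon(\rho_t)=\bigl((-1)^{n-k}\epsilon(\varphi_0)\bigr)^t .
\end{equation}

Put $g=\gcd(n,t)$, so that $G_t=\GL_g(D)$ for a division algebra $D$. By \cite[Theorem~A]{PR12},
\[
 (-1)^g\epsilon(\rho_t)=(-1)^n\epsilon(\varphi_\pi)^g .
\]
Here $\varphi_\pi$ is viewed as a representation of $W_K\times\SL_2(\C)$, so that $\epsilon(\varphi_\pi)=(-1)^{k-1}\epsilon(\varphi_0)$. If $n$ is even, then $g\equiv t\pmod2$, and \eqref{eq:sign} follows. If $n$ is odd, then $g$, $k$ and $\dim\varphi_0$ are odd, and both sides of \eqref{eq:sign} are $1$.
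\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} in characteristic $p$]
Fix $t$ and a principal congruence subgroup $U\subset G_t$ with $\rho_t^U\ne0$. For every $l$ there is a finite extension $K'$ of $\Q_p$ that is $l$-close to $K$. Let $G'_t$ be the group of invariant $t/n$ over $K'$, and let $U'$ be its congruence subgroup of the same level.

For large $l$, Badulescu's isomorphism identifies the Hecke algebras of $(G_t,U)$ and $(G'_t,U')$ \cite{Bad02}. It matches the characteristic functions of double cosets, so it is defined over $\Q$. It carries $\rho_t$ to an irreducible representation $\rho'_t$ of $G'_t$, which thus has the same field of rationality and the same Brauer class.

By \cite[Theorem~6.1]{ABPS16}, for large $l$ the parameters of $\rho_t$ and $\rho'_t$ correspond under Deligne's isomorphism between the quotients of $W_K$ and $W_{K'}$ by their $l$-th ramification subgroups. This isomorphism preserves $|\cdot|$. So $\rho'_t$ is a discrete series representation with algebraic-valued central character and with the same $k$, and its normalized parameter has class $o_E(\tau)$. The identity \eqref{eq:main} for $\rho_t$ is therefore the identity for $\rho'_t$.
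\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:indices}]
The formula $o_E(\rho_t)=t\,o_E(\rho_1)$ follows from \eqref{eq:main}. For $t=n$ it shows that $n\,o_E(\rho_1)=0$. Over a number field the index of a class equals its order, so the index of $o_E(\rho_t)$ divides $n/\gcd(n,t)$.

The order of $o_E(\tau)$ divides $\dim\tau_1$, hence $n$. So for $t$ prime to $n$, the class $t\,o_E(\tau)$ has the same order as $o_E(\tau)$. By \eqref{eq:main}, it differs from $-o_E(\rho_t)$ by a class of order at most two, which is zero when $n-k$ is even.
\end{proof}

\section{Questions}

Theorem~\ref{thm:main} reduces Xu's question on the individual class $o_E(\rho_1)$ \cite[Question~6.2]{Xu26} to the computation of the algebra spanned by $\tau_1(W_K)$. We have not given a closed formula for that algebra. Theorem~\ref{thm:formal} is not specific to $\GL_n$, which suggests a second problem.

\begin{question}
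Let $G$ be a reductive group over $K$, and let $\rho$ be a discrete series representation of $G(K)$. Is the Brauer class of $\rho$ determined by its enhanced Langlands parameter, up to an explicit multiple of $[\Bp]$?
\end{question}

\end{document}
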